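\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\B}{\mathcal B}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Sharp conditions for the empirical likelihood ratio test on quantiles under a density ratio model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A density ratio model allows several samples to share information about their quantiles. Zhang, Zhu and Chen obtained a chi-square limit for the empirical likelihood ratio statistic on a fixed number of quantiles, assuming that the basis function $q$ has finite exponential moments. We determine how far this limit extends for a nondegenerate hypothesis and comparable sample sizes. It holds whenever $P(\|q(X)\|>t)=O(t^{-2})$, so the variance may be infinite. In every dimension $d\ge3$ of the basis function, no weaker tail bound suffices, and the limit already fails for a pair of Pareto distributions. In dimension $d\le2$, no tail condition is needed. Under the same $O(t^{-2})$ bound we also let the number $l$ of quantiles grow with the total sample size $n$. For comparably spaced quantiles of one population, the chi-square approximation is valid if and only if $l=o(n^{2/3})$. We identify the bias that causes its failure.
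\end{abstract}

\section{Introduction}

Consider independent random samples from $m+1$ distributions $G_0,\dots,G_m$. These distributions follow the density ratio model (DRM) of Anderson \cite{And} when
\begin{equation}\label{drm}
dG_k(x)=\exp\{\theta_k^\top q(x)\}\,dG_0(x),\qquad \theta_0=0 .
\end{equation}
The basis function $q=(q_1,\dots,q_d)^\top$ is known, and $q_1=1$. We assume that no nontrivial combination of its components vanishes $G_0$-almost surely. The base distribution $G_0$ is unspecified.

Under this model, each sample carries information on the quantiles of every population. The empirical likelihood (EL) of Owen \cite{Owen} is the usual tool for extracting it \cite{QZ,CL,CCZ}. Zhang, Zhu and Chen \cite{ZZC} proposed an EL ratio test (ELRT) for $l$ quantiles and obtained a $\chi^2_l$ limit for its statistic $R_n$. Yuan, Li and Wu \cite{YLW} extended this theory to a fixed number of general estimating equations in two samples. Later work has addressed efficiency when one sample is much larger than another \cite{ZC} and the validity of the bootstrap \cite{ZYC}.

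The theorem of \cite{ZZC} keeps $l$ fixed. It also requires $q(X)$ to have a moment generating function near the origin under every $G_k$. Incomes are a leading application, and this requirement excludes Pareto and log-normal populations whenever $x$ is a component of $q$. Since quantiles exist without moments, one may hope that no moment condition is needed. We show that this is true for $d\le2$ and false for $d\ge3$. More precisely, we prove the following.
\begin{enumerate}
\item The chi-square limit holds if $P(\|q(X)\|>t)=O(t^{-2})$. If $d\le2$, it holds without any tail condition (Theorem \ref{main}).
\item For every $d\ge3$ and every tail bound that is not $O(t^{-2})$, the limit fails in some DRM obeying that bound (Theorem \ref{sharp}).
\item For a growing grid of quantiles of one population, the chi-square approximation holds if and only if $l=o(n^{2/3})$ (Theorem \ref{grow}).
\end{enumerate}

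Our proofs build on the known link between the DRM and logistic regression \cite{QZ,KL}. Chardon, Pathak and Zhivotovskiy \cite{CPZ} found that the worst-case size of the logistic likelihood ratio depends sharply on the dimension. Their question concerns the regression coefficients. In ours these coefficients are nuisance parameters, and their estimators need not be asymptotically normal. The limit in our counterexamples is of the type described by Self and Liang \cite{SL} for a nuisance parameter on a boundary.

EL with a growing number of constraints was studied in \cite{HMV,CPQ,PS}. Shen and Xu \cite{SX} recently reached $o\{(n/\log n)^{2/3}\}$ constraints for one sample, a fully specified parameter and uniformly sub-Gaussian standardized estimating functions. Standardized indicators of small cells are not uniformly sub-Gaussian, and our constraints depend on an unknown $\theta$. The exponent $2/3$ is familiar from parametric theory \cite{Port}. The one-sample case of our problem is the multinomial likelihood ratio test \cite{Mor,Wil}.

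Section \ref{sec2} defines the test, and Section \ref{sec3} states the results. The proofs are in Appendices \ref{appA} and \ref{appB}.

\section{Research problem and test statistic}\label{sec2}

Let $n_k$ be the size of sample $k$, and put $n=\sum_kn_k$ and $\rho_k=n_k/n$. We list the pooled observations as $x_1,\dots,x_n$ and let $k_i$ be the sample containing $x_i$. Given values $\xi_s$, levels $\tau_s\in(0,1)$ and population indices $r_s$, we test
\begin{equation}\label{H0}
H_0:\quad G_{r_s}(\xi_s)=\tau_s,\qquad s=1,\dots,l .
\end{equation}
The indices $r_s$ may repeat. With mass $p_i>0$ at $x_i$, the log-EL is
\[
\ell_n(\theta,p)=\sum_i\log p_i+\sum_i\theta_{k_i}^\top q(x_i).
\]
The model and the hypothesis impose, respectively,
\begin{align}
&\sum_ip_i\exp\{\theta_k^\top q(x_i)\}=1, && k=0,\dots,m,\label{c1}\\
&\sum_ip_i\exp\{\theta_{r_s}^\top q(x_i)\}\{\ind(x_i\le\xi_s)-\tau_s\}=0, && s=1,\dots,l.\label{c2}
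\end{align}
The ELRT statistic of \cite{ZZC} is
\[
R_n=2\Big[\sup_{\eqref{c1}}\ell_n-\sup_{\eqref{c1},\,\eqref{c2}}\ell_n\Big].
\]
Both suprema are global, and $R_n=\infty$ if the constraints have no solution. Throughout, the DRM is fixed with true parameter $\theta^*$, and $H_0$ is true. We write $\E_k$ for expectation under $G_k$. The letters $c$ and $C$ denote positive constants that do not depend on $n$.

\section{Asymptotic properties of $R_n$}\label{sec3}

\subsection{A dual function and a representation}

Write $\theta_k=\theta_k^*+v_k/\sqrt n$, and define
\[
w_k(x;v)=\frac{\rho_k\exp\{\theta_k^\top q(x)\}}{\sum_j\rho_j\exp\{\theta_j^\top q(x)\}},\qquad
\psi_s(x;v)=w_{r_s}(x;v)\{\ind(x\le\xi_s)-\tau_s\}.
\]
Only the differences $v_k-v_j$ matter. We therefore identify vectors $v=(v_0,\dots,v_m)$ that differ by a common shift, and take $v_0=0$ when coordinates are needed. We omit the argument $v$ when it is zero. With $F=\sum_k\rho_kG_k$, we have $w_k\,dF=\rho_k\,dG_k$.

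Up to an additive constant, the dual function of \cite{QZ,KL} is the concave function
\[
\D(v)=\sum_i\log\{w_{k_i}(x_i;v)/w_{k_i}(x_i)\}.
\]
Let $\psi=(\psi_1,\dots,\psi_l)^\top$ and $\phi(u)=u-1-\log u$. The multinomial--Poisson transformation \cite{Bak} gives an exact representation of $R_n$.

\begin{lem}\label{rep}
We have
\begin{equation}\label{eqrep}
\frac{R_n}2=\inf\Big\{\sup\D-\D(v)+\sum_i\phi(u_i):\ u_i>0,\ \sum_iu_i\psi(x_i;v)=0\Big\}.
\end{equation}
\end{lem}

Define the scores $f_k$ by $v^\top f_k(x)=\sum_jw_j(x)(v_k-v_j)^\top q(x)$, so that $\sum_kw_kf_k=0$. Then $\D(v)=v^\top S_n-Q(v)$, where
\[
S_n=n^{-1/2}\sum_if_{k_i}(x_i),\qquad Q=\sum_iQ_i,\qquad
Q_i(v)=\log\sum_kw_k(x_i)e^{v^\top f_k(x_i)/\sqrt n}.
\]
The term $Q_i(v)$ is the Kullback--Leibler divergence of $w_\cdot(x_i)$ relative to $w_\cdot(x_i;v)$. We also use the Hellinger sum
\[
H(v)=\sum_{i,k}\{w_k(x_i;v)^{1/2}-w_k(x_i)^{1/2}\}^2\le Q(v).
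\]

The information $\I(v)=\int\sum_kw_k(v^\top f_k)^2\,dF$ may be infinite. The set $V=\{v:\I(v)<\infty\}$ is a linear space that contains all the intercept directions. On $V$, we identify $\I$ with a positive definite matrix. Define $\Gamma:V\to\mathbb R^l$ and two $l\times l$ matrices by
\[
(\Gamma a)_s=\int\psi_s\,a^\top f_{r_s}\,dF,\qquad
\Omega=\int\psi\psi^\top dF,\qquad \Lambda=\Omega+\Gamma\I^{-1}\Gamma^\top .
\]

\subsection{A fixed number of quantiles}

\noindent\textbf{Conditions:}
\begin{enumerate}
\item[(i)] Each $\rho_k$ converges to a limit in $(0,1)$.
\item[(ii)] Either (a) $G_k\{\|q\|>t\}=O(t^{-2})$ as $t\to\infty$ for every $k$, or (b) $d\le2$.
\item[(iii)] The matrix $\Lambda$, evaluated at the limiting proportions, is nonsingular.
\end{enumerate}

Replacing the proportions by their limits multiplies $dF$ and $w_k$ by factors that tend to one uniformly in $x$. Hence $V$ does not depend on $n$, and $\I,\Gamma,\Omega,\Lambda$ converge. We use the same symbols for their limits.

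Condition (ii) replaces the exponential moments of \cite{ZZC}. We make three comments on Condition (iii).
\begin{enumerate}
\item It holds if $\Omega$ is nonsingular. This is automatic for distinct quantile levels of one population. The proof in \cite{ZZC} also uses the nonsingularity of $\Omega$, although it is not among the conditions listed there.
\item It holds if the $r_s$ are distinct, $q$ has finite variance, and some nonconstant component $q_*$ is monotone. Indeed, $\lambda^\top\Lambda\lambda=0$ implies $\lambda^\top\psi=0$ and $\lambda^\top\Gamma=0$. It follows that $\lambda_s\operatorname{Cov}_{r_s}\{\ind(X\le\xi_s),q_*(X)\}=0$ for every $s$, and these covariances are nonzero.
\item It cannot simply be omitted. If $q\equiv1$, the hypotheses on the medians of $G_0$ and $G_1$ coincide, and their joint test has one degree of freedom.
\end{enumerate}

The next two lemmas show that the directions with infinite information separate from the others. No limiting distribution is needed in those directions.

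\begin{lem}\label{loc}
Under Conditions (i) and (ii), there are a complement $W$ of $V$, an $F$-integrable function $M$, and compact convex neighbourhoods $\B_n(B)$ of the origin in $W$, indexed by $B>0$, with the following properties.
\begin{enumerate}
\item[(a)] For each $K$, uniformly in $i$, $\|v\|\le K$ and $a\in V$,
\[
\sum_kw_k(x_i;v)\{a^\top f_k(x_i)\}^2\le O_p(1)M(x_i)\|a\|^2 .
\]
\item[(b)] For each $B$, the diameter of $\B_n(B)$ tends to zero, and $\sup_{\B_n(B)}H=O_p(1)$.
\item[(c)] For each $K$, with the boundary taken in $W$,
\[
\lim_{B\to\infty}\limsup_{n\to\infty}P\Big\{\max_{\partial\B_n(B)}\D>\max_{\B_n(B)}\D-K\Big\}=0 .
\]
\end{enumerate}
\end{lem}

\begin{lem}\label{sep}
Under Conditions (i) and (ii), fix $K$ and $B$. Uniformly over $a\in V$ with $\|a\|\le K$ and $b\in\B_n(B)$,
\begin{gather}
\D(a+b)=\D(b)+a^\top S_n-\tfrac12\I(a)+o_p(1),\label{sep1}\\
\sum_{i,k}\big|w_k(x_i;a+b)-w_k(x_i)\{1+a^\top f_k(x_i)/\sqrt n\}\big|=o_p(\sqrt n).\label{sep2}
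\end{gather}
\end{lem}

\begin{thm}\label{main}
Under Conditions (i) to (iii) and the hypothesis \eqref{H0}, $R_n\to\chi^2_l$ in distribution.
\end{thm}

In particular, take $q=(1,x)^\top$ or $q=(1,\log x)^\top$. The ELRT for distinct quantiles of one population is then asymptotically valid in every such DRM, under Condition (i) alone.

\subsection{Sharpness of the tail condition}

A single remote observation can confine a nuisance parameter to a half-line, even when the information is finite. The next lemma describes the resulting limit.

\begin{lem}\label{wall}
Let $m=l=r_1=1$, and assume Condition (i). Suppose that $\E_1\|q\|^2<\infty$, that $q_d\ge0$, and that $q_1,\dots,q_{d-1}$ obey the tail bound in Condition (ii)(a). Suppose also that, along the given sample sizes,
\begin{equation}\label{wallc}
\max_i\frac{q_d(x_i)}{\sqrt n\,\{1+|\log w_1(x_i)|\}}\to\infty\quad\text{in probability}.
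\end{equation}
Put $\varrho=(\Gamma\I^{-1})_d/\{\Lambda(\I^{-1})_{dd}\}^{1/2}\in(-1,1)$. Then $R_n$ converges in distribution to
\[
R_\varrho=X^2+Y_+^2-\{\varrho X+(1-\varrho^2)^{1/2}Y\}_+^2 ,
\]
where $X$ and $Y$ are independent standard normal variables and $z_+=\max(z,0)$. If $\varrho\ne0$, then $P(R_\varrho>t)/P(\chi_1^2>t)\to\infty$ as $t\to\infty$.
\end{lem}

Thus, when $\varrho\ne0$, the chi-square test is asymptotically liberal at all sufficiently small nominal levels.

\begin{thm}\label{sharp}
\begin{enumerate}
\item[(a)] Let $d\ge3$, and let $S:(0,\infty)\to(0,1]$ be nonincreasing with $\sup_tt^2S(t)=\infty$. There is a two-sample DRM with continuous distributions such that $G_k\{\|q\|>t\}\le S(t)$ for $k=0,1$ and all large $t$, and the following holds. For a true hypothesis on one quantile and some sequence $n_0=n_1\to\infty$, Conditions (i) and (iii) hold, but $R_n\to R_\varrho$ in distribution with $\varrho\neq0$.
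\item[(b)] Let $q=(1,\log x,x)^\top$ and $G_k(x)=1-x^{-\alpha_k}$ for $x\ge1$ and $k=0,1$, where $\alpha_1>2$. Assume Condition (i), and test one quantile of $G_1$. If $\alpha_0\ge2$, then $R_n\to\chi_1^2$. If $0<\alpha_0<2$, then $R_n\to R_\varrho$, and $\varrho\ne0$ for every quantile level except one.
\end{enumerate}
\end{thm}

Part (a) shows that both alternatives in Condition (ii) are best possible. This is a statement about tail bounds: an individual model that violates Condition (ii) may still have a chi-square limit. Part (b) exhibits the threshold for the basis function commonly used with positive, skewed data.

\subsection{A growing number of quantiles}

Now let all the quantiles belong to one population $G_r$, and let $l\to\infty$. They divide the line into $L=l+1$ cells $J_1,\dots,J_L$, with probabilities $\pi_j=G_r(J_j)$. We call the levels \emph{comparably spaced} if $c/L\le\pi_j\le C/L$ for all $j$. Define
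\[
b_n=\sum_{j=1}^L\frac1{6nF(J_j)} .
\]
The Cauchy--Schwarz inequality and $F\ge\rho_rG_r$ give $L^2/(6n)\le b_n\le CL^2/n$.

\begin{thm}\label{grow}
Assume Conditions (i) and (ii)(a) and the hypothesis \eqref{H0}, with comparably spaced levels and $l\to\infty$.
\begin{enumerate}
\item[(a)] If $l\log l=o(n)$, there are random variables $N_n\to N(0,1)$ in distribution such that
\[
R_n=l+(2l)^{1/2}N_n+\{1+o_p(1)\}b_n .
\]
For equally spaced levels, $b_n\sim l^2\,\E_r\{w_r(X)\}/(6n_r)$.
\item[(b)] We have $\sup_t|P(R_n\le t)-P(\chi_l^2\le t)|\to0$ if and only if $l=o(n^{2/3})$.
\end{enumerate}
\end{thm}

The theorem needs no smoothness of $q$ and no bound on the density ratios. With one sample, $b_n$ reduces to the leading term of Williams' correction \cite{Wil}. We do not treat a singular $\Lambda$, vanishing sample proportions, or growing grids in several populations at once.

\appendix
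\section{Proofs for a fixed number of quantiles}\label{appA}

We use two elementary facts repeatedly. For functions $g_0,\dots,g_m$,
\begin{equation}\label{mom}
\E\sum_ig_{k_i}(x_i)=n\!\int\sum_kw_kg_k\,dF,\qquad
\operatorname{Var}\sum_ig_{k_i}(x_i)\le n\!\int\sum_kw_kg_k^2\,dF .
\end{equation}
Minimization over $u>0$ gives
\begin{equation}\label{fen}
\phi(u)\ge\log(1+t)-tu\qquad(t>-1).
\end{equation}

\subsection{Proof of Lemma \ref{rep}}

Put $\mu_{ik}=n_kp_i\exp\{\theta_k^\top q(x_i)\}$. Under \eqref{c1}, $\ell_n$ differs by a constant from
\[
\sum_i\log\mu_{ik_i}-\sum_{i,k}\mu_{ik}.
\]
Now drop \eqref{c1}. Since $q_1=1$, we may rescale each column of $(\mu_{ik})$ without leaving the model or affecting \eqref{c2}. The best scale makes column $k$ sum to $n_k$, which restores \eqref{c1}. Hence neither supremum changes.

The unnormalized arrays are exactly those of the form $\mu_{ik}=u_iw_k(x_i;v)$ with $u_i>0$. For such an array, the criterion is $\D(v)-\sum_i\phi(u_i)$ plus a constant, and \eqref{c2} becomes $\sum_iu_i\psi(x_i;v)=0$. This proves \eqref{eqrep}. \qed

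\subsection{Proof of Lemma \ref{loc}}

\noindent\emph{Under Condition (ii)(a).}
We have $\max_i\|q(x_i)\|=O_p(\sqrt n)$. Therefore $w_k(x_i;v)\le O_p(1)w_k(x_i)$ uniformly for $\|v\|\le K$. This gives (a), with $M=\sum_kw_k\|\Pi_Vf_k\|^2$ evaluated at the limiting proportions, where $\Pi$ denotes orthogonal projection.

Take $W=V^\perp$. If $W=\{0\}$, nothing remains to be proved. Otherwise, define on $W$
\[
\I_n(b)=\int_{\|q\|\le\sqrt n}\sum_kw_k(b^\top f_k)^2dF,\qquad \B_n(B)=\{b:\I_n(b)\le B\}.
\]
By monotone convergence and compactness of the unit sphere, the smallest eigenvalue of $\I_n$ tends to infinity. Thus $\B_n(B)$ shrinks to the origin.

The vectors $\tilde f_k=(n\I_n)^{-1/2}\Pi_Wf_k\,\ind(\|q\|\le\sqrt n)$ tend to zero uniformly in $x$. Also, $n\int\sum_kw_k\tilde f_k\tilde f_k^\top dF$ is the identity matrix. By \eqref{mom}, $\sum_i\tilde f_{k_i}(x_i)=O_p(1)$, and $\sum_{i,k}(w_k\tilde f_k\tilde f_k^\top)(x_i)$ converges in probability to the identity.

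Only $O_p(1)$ observations have $\|q\|>\sqrt n$, and $\max_{i,k}|b^\top f_k(x_i)|/\sqrt n=O_p(1)\|b\|$. These observations are therefore negligible on $\B_n(B)$. Taylor's formula now gives
\begin{equation}\label{quadW}
|b^\top S_n|\le O_p(1)\I_n(b)^{1/2}\ \text{ on }W,\qquad
Q(b)=\tfrac12\I_n(b)+o_p(1)\ \text{ on }\B_n(B).
\end{equation}
Since $H\le Q$, we obtain (b). On $\partial\B_n(B)$ we have $\D\le O_p(1)\sqrt B-B/2+o_p(1)$, while $\D(0)=0$. This proves (c).

\medskip\noindent\emph{Under Condition (ii)(b).}
The case $d=1$ is covered above, so write $q=(1,y)^\top$. Let $A_+$ and $A_-$ be the sets of populations with the largest and the smallest true slope. They are either disjoint or equal. Populations within one set are identical.

Attach the region $\{y>0\}$ to $A_+$ and the region $\{y<0\}$ to $A_-$. Let $\mathcal X_A$ be the union of the regions attached to $A$. Call $A$ \emph{heavy} if $\int_{\mathcal X_A}y^2dF=\infty$. For bounded $v$ and large $n$,
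\begin{equation}\label{exp}
w_k(x;v)\le Ce^{-c|y|}\qquad(x\in\mathcal X_A,\ k\notin A).
\end{equation}
On $\mathcal X_A$, the sum $\sum_{j\in A}w_j$ is bounded away from zero. For $k\in A$, the ratio $w_k/\sum_{j\in A}w_j$ equals the constant $p_k=\rho_k/\sum_{j\in A}\rho_j$.

It follows that $V$ consists of the vectors whose slopes are constant on each heavy set. For such a vector, \eqref{exp} gives (a), with $M=1$ on the heavy regions and $M=1+y^2$ elsewhere.

For a heavy $A$, let $W_A$ consist of the slope vectors $b_A$ that are supported on $A$ and sum to zero. Let $|b_A|$ be the range of their entries on $A$. Take $W=\bigoplus_AW_A$, and define $r_A$ by
\begin{equation}\label{rA}
n\int_{\mathcal X_A}\min(1,r_A^2y^2/n)\,dF=B .
\end{equation}
Heaviness implies $r_A\to0$. Let $\B_n(B)=\{b:|b_A|\le r_A\text{ for all heavy }A\}$.

The contribution of an observation to $H(b)$ is at most $2$. It is also at most
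\[
(4n)^{-1}\sup_{0\le t\le1}\operatorname{Var}_{w(x;tb)}\{b^\top f_\cdot(x)\},
\]
where the variance is taken over the label. On a heavy region it is therefore at most $C\min(1,r_A^2y^2/n)+C\|b\|^2/n$, by \eqref{exp}. Elsewhere it is at most $C\|b\|^2y^2/n$. Together with \eqref{rA}, this proves (b).

To prove (c), define the within-set log-likelihood
\[
\D_A(b_A)=\sum_{x_i\in\mathcal X_A,\ k_i\in A}\Big\{t_{ik_i}-\log\sum_{j\in A}p_je^{t_{ij}}\Big\},\qquad t_{ij}=b_{A,j}\,y(x_i)/\sqrt n .
\]
Consider the summands of $\D-\sum_A\D_A$, where $A$ ranges over the heavy sets. They are of three kinds.
\begin{itemize}
\item Outside the heavy regions, their first two derivatives in $b/\sqrt n$ are bounded by $C|y|$ and $Cy^2$, and $y$ is square integrable there.
\item For $x_i\in\mathcal X_A$ and $k_i\notin A$, the same bounds hold, and $y$ has an exponential tail under $G_{k_i}$ on $\mathcal X_A$.
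\item For $x_i\in\mathcal X_A$ and $k_i\in A$, the summand is $\log\sum_{j\in A}w_j(x_i;b)$ plus a constant. Its first two derivatives are bounded, by \eqref{exp}.
\end{itemize}
For each $x$, the $w_k(x)$-weighted average of the gradients at zero vanishes. Hence \eqref{mom} gives, uniformly on $\B_n(B)$,
\begin{equation}\label{split}
\D(b)=\sum_A\D_A(b_A)+O_p(\|b\|)=\sum_A\D_A(b_A)+o_p(1).
\end{equation}

Suppose $|b_A|=r_A$. Put $s_i=r_A|y(x_i)|/\sqrt n$ and $p_*=\min_{j\in A}p_j$. Choose $T$ with $Tp_*\ge1+\log(1/p_*)$. The $i$th term of $\D_A$ is at most
\[
\begin{cases}
t_{ik_i}-\sum_jp_jt_{ij}-c\,s_i^2,& s_i\le T,\\
\log(1/p_*)-T\,\ind(k_i=j_i),& s_i>T,
\end{cases}
\]
where $j_i$ minimizes $t_{ij}$ over $j\in A$. We can choose $j_i$ to depend only on $b_A$ and the sign of $y(x_i)$. There are thus only finitely many possible rules for $j_i$.

The sum of the linear terms $t_{ik_i}-\sum_jp_jt_{ij}$ over $s_i\le T$ is the inner product of the bounded vector $b_A/r_A$ with a random vector that does not depend on $b_A$. By \eqref{mom} and \eqref{rA}, that vector has mean zero and second moment at most $CB$. For each rule, the sum of the remaining terms has mean at most $-cB$ and variance at most $CB$. Chebyshev's inequality yields
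\[
P\Big\{\max_{|b_A|=r_A}\D_A(b_A)>-cB/2\Big\}\le C/B .
\]
Every $b\in\partial\B_n(B)$ has $|b_A|=r_A$ for some $A$. Replacing that $b_A$ by zero and using \eqref{split} proves (c). \qed

\subsection{Proof of Lemma \ref{sep}}

We start from the identity
\[
\D(a+b)-\D(b)=a^\top S_n-\sum_i\log\sum_kw_k(x_i;b)e^{a^\top f_k(x_i)/\sqrt n}.
\]
By Taylor's formula, the $i$th logarithm equals
\begin{equation}\label{tay}
\frac1{\sqrt n}\sum_k\{w_k(x_i;b)-w_k(x_i)\}a^\top f_k(x_i)
+\frac1n\int_0^1(1-t)\operatorname{Var}_{w(x_i;b+ta)}\{a^\top f_\cdot(x_i)\}\,dt .
\end{equation}

Fix $T$, and first consider the observations with $\|q\|\le T$. For them, all derivatives in $v/\sqrt n$ are bounded. The first terms in \eqref{tay} sum to $O(\|b\|)=o(1)$. The second terms sum to $\frac12\int_{\|q\|\le T}\sum_kw_k(a^\top f_k)^2dF+o_p(1)$. The contribution of these observations to \eqref{sep2} is $O(\sqrt n\|b\|+1)$.

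For the other observations, put
\[
\eta=n^{-1}\sum_{\|q(x_i)\|>T}\{1+M(x_i)\}.
\]
Its expectation tends to zero as $T\to\infty$, uniformly in $n$. The Cauchy--Schwarz inequality and Lemma \ref{loc}(a),(b) bound the sum of the first terms in \eqref{tay} by $O_p(1)\{H(b)\eta\}^{1/2}=O_p(1)\eta^{1/2}$. The second terms sum to at most $O_p(1)\eta$.

Similarly, $\sum_{i,k}|w_k(x_i;b)-w_k(x_i)|\le2\{n\eta H(b)\}^{1/2}$ over these observations. By Lemma \ref{loc}(a), both $|w_k(x_i;a+b)-w_k(x_i;b)|$ and $w_k(x_i)|a^\top f_k(x_i)|/\sqrt n$ are at most $O_p(1)\{M(x_i)/n\}^{1/2}$. The contribution to \eqref{sep2} is therefore at most $O_p(\sqrt n)(\eta^{1/2}+\eta)$.

None of these $O_p$ factors depends on $T$. Letting $n\to\infty$ and then $T\to\infty$ completes the proof. \qed

\subsection{Proof of Theorem \ref{main}}

In this proof, $f_k$ and $S_n$ are projected onto $V$. Put $\hat a=\I^{-1}S_n=O_p(1)$ and
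\[
U_n=n^{-1/2}\sum_i\psi(x_i)+\Gamma\hat a=n^{-1/2}\sum_i\{\psi(x_i)+\Gamma\I^{-1}f_{k_i}(x_i)\}.
\]

\noindent\emph{Step 1: the limit of $U_n$.}
Let $c_k\in V$ be the vector that raises the intercept of population $k$ by one. Then $c_k^\top f_j=\ind(j=k)-w_k$. Since $\int\psi\,dF=0$,
\begin{equation}\label{cent}
\I c_k=\rho_k\E_kf_k,\qquad \Gamma c_k=-\rho_k\E_k\psi .
\end{equation}
Thus the summands of $U_n$ have mean zero within every sample. Because $\sum_kw_kf_k=0$, their average second moment is $\Lambda$. The central limit theorem gives $U_n\to N(0,\Lambda)$. It remains to show that $R_n=U_n^\top\Lambda^{-1}U_n+o_p(1)$.

\medskip\noindent\emph{Step 2: localization.}
Let $\mathcal K=\{a\in V:\|a\|\le K'\}+\B_n(B)$. On $\mathcal K$, \eqref{sep1} reads
\begin{equation}\label{E1}
\D(a+b)=\D(b)+\tfrac12\I(\hat a)-\tfrac12\I(a-\hat a)+o_p(1).
\end{equation}
First choose $K$, and then $K'$ and $B$, sufficiently large. By Lemma \ref{loc}(c), with limiting probability arbitrarily close to one,
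\[
K>\tfrac12U_n^\top\Lambda^{-1}U_n+1,\qquad \max_{\partial\mathcal K}\D\le\max_{\mathcal K}\D-K .
\]
We work on this event. By concavity, $\D\le\max_{\mathcal K}\D-K$ everywhere outside $\mathcal K$.

Write $u_i=1+e_i$, and note that $\phi(1+e)\ge c\min(e^2,|e|)$. Any pair $(v,u)$ whose criterion in \eqref{eqrep} is less than $K$ therefore has $v\in\mathcal K$ and $\|e\|\le C$. Uniformly over such $v=a+b$ and $e$, \eqref{sep2} and the law of large numbers give
\begin{equation}\label{E2}
n^{-1/2}\sum_iu_i\psi(x_i;a+b)=U_n+\Gamma(a-\hat a)+n^{-1/2}\sum_ie_i\psi(x_i)+o_p(1).
\end{equation}
For the cross term, we used $\sum_i\|\psi(x_i;a+b)-\psi(x_i)\|^2=O_p(\sqrt n)$.

\medskip\noindent\emph{Step 3: lower bound.}
Let $\hat\lambda=\Lambda^{-1}U_n$, and apply \eqref{fen} with $t_i=\hat\lambda^\top\psi(x_i)/\sqrt n$. For a feasible pair, \eqref{E2} gives
\[
\sum_i\phi(u_i)\ge\hat\lambda^\top\{U_n+\Gamma(a-\hat a)\}-\tfrac12\hat\lambda^\top\Omega\hat\lambda+o_p(1).
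\]
Also, $\sup\D-\D(a+b)\ge\frac12\I(a-\hat a)+o_p(1)$ by \eqref{E1}. Adding these bounds and minimizing over $a$ gives $\frac12U_n^\top\Lambda^{-1}U_n+o_p(1)$.

\medskip\noindent\emph{Step 4: upper bound.}
Let $\hat b$ maximize $\D$ on $\B_n(B)$. For $\|\lambda-\hat\lambda\|\le1$, take
\[
b=\hat b,\qquad a=\hat a-\I^{-1}\Gamma^\top\lambda,\qquad e_i=-\lambda^\top\psi(x_i)/\sqrt n .
\]
We may assume that $K'$ is large enough to contain all these $a$. The left side of \eqref{E2} is then a continuous function $T(\lambda)=U_n-\Lambda\lambda+o_p(1)$.

With probability tending to one, $\lambda\mapsto\lambda+\Lambda^{-1}T(\lambda)$ maps this ball into itself. Brouwer's theorem gives a zero $\lambda=\hat\lambda+o_p(1)$ of $T$, and hence a feasible pair. Its criterion is $\frac12\lambda^\top\Lambda\lambda+o_p(1)$, which matches the lower bound. \qed

\subsection{Proof of Lemma \ref{wall}}

Write $w=w_1$. Here $\I=\int w(1-w)qq^\top dF$ is finite, and $\Omega>0$. Since $\E_1\|q\|^2<\infty$, there is a sequence $\delta_n\to0$ such that $nG_1\{\|q\|>\delta_n\sqrt n\}\to0$. Call an observation \emph{remote} if $\|q\|>\delta_n\sqrt n$. With probability tending to one, all remote observations belong to sample $0$. Moreover, $\sum_{\rm remote}w(x_i)=o_p(1)$, by \eqref{mom}.

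Split $\D=\D^\circ+\D^\bullet$, where $\D^\bullet$ is the contribution of the remote observations. Taylor's formula gives $\D^\circ(v)=v^\top S_n-\frac12\I(v)+o_p(1)$ locally uniformly. The remote part is
\[
\D^\bullet(v)=-\sum_{\rm remote}\log\{1-w(x_i)+w(x_i)e^{v^\top q(x_i)/\sqrt n}\}.
\]
In this proof, $v_d$ denotes the coefficient of $q_d$. The other components of $q(x_i)$ are $O_p(\sqrt n)$ uniformly in $i$. Consequently:
\begin{itemize}
\item $\D^\bullet\le o_p(1)$ uniformly over all $v$;
\item $\D^\bullet=o_p(1)$ uniformly over bounded $v$ with $v_d\le0$;
\item for each $\delta>0$, \eqref{wallc} gives $\D^\bullet\to-\infty$ in probability, uniformly over bounded $v$ with $v_d\ge\delta$.
\end{itemize}
Since $\D^\circ$ is concave, on any set $\{\D\ge-K\}$ we have, uniformly, $v=O_p(1)$, $v_d\le o_p(1)$ and $\D^\bullet(v)=O_p(1)$. On that set,
\[
\sum_{\rm remote}w(x_i;v)\le-\sum_{\rm remote}\log\{1-w(x_i;v)\}=-\D^\bullet(v)+o_p(1)=O_p(1).
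\]
Taylor's formula for the other observations now gives \eqref{E2}, with $a=v$ and $b=0$. Steps 3 and 4 above, with $v$ held fixed, show that the infimum of $\sum_i\phi(u_i)$ under the constraint is $\{U_n+\Gamma(v-\hat a)\}^2/(2\Omega)+o_p(1)$. Hence
\[
R_n=\min_{v_d\le0}\Big[\I(v-\hat a)+\frac{\{U_n+\Gamma(v-\hat a)\}^2}{\Omega}\Big]-\min_{v_d\le0}\I(v-\hat a)+o_p(1).
\]

Put $X_n=U_n/\sqrt\Lambda$ and $Y_n'=\hat a_d/(\I^{-1})_{dd}^{1/2}$. Completing the squares gives
\[
R_n=X_n^2+\frac{(Y_n'-\varrho X_n)_+^2}{1-\varrho^2}-(Y_n')_+^2+o_p(1).
\]
By \eqref{cent}, the summands of $\hat a_d$ also have mean zero within each sample, because $c_k$ has no slope component. Thus $(X_n,Y_n')$ is asymptotically normal with unit variances and correlation $\varrho$. This proves the limit.

On the sector $\{Y>0,\ \varrho X+(1-\varrho^2)^{1/2}Y<0\}$, we have $R_\varrho=X^2+Y^2$. This sector has angle $\arcsin|\varrho|$. Therefore $P(R_\varrho>t)\ge(2\pi)^{-1}e^{-t/2}\arcsin|\varrho|$, whereas $P(\chi_1^2>t)=o(e^{-t/2})$. \qed

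\subsection{Proof of Theorem \ref{sharp}}

In Lemma \ref{wall}, $\I^{-1}\Gamma^\top$ is the coefficient vector of the least-squares regression of $\ind(x\le\xi)-\tau$ on $q$, with weight $w_1(1-w_1)\,dF$. Thus $\varrho\ne0$ exactly when $q_d$ has a nonzero coefficient in this regression.

(a) Choose an increasing sequence $t_j\ge e^j$ such that $t_j^2S(2t_j)\ge2j^4$ and such that $\epsilon_j=j^4/t_j^2$ satisfies $\epsilon_{j+1}\le\epsilon_j/2$. For $j\ge j_0$, let $G_0$ spread mass $\epsilon_j$ uniformly on $(d+j,d+j+1)$. Let it spread the remaining mass uniformly on $(0,d)$.

On $(0,d)$, let $q_s$ be the indicator of $(d-s,d-s+1)$, for $2\le s\le d$. On $(d+j,d+j+1)$, set $q_2=j$ and $q_d=t_j$, and set the components between them to zero. Define $dG_1\propto e^{-q_2}dG_0$, and take $\xi=1$ and $\tau=G_1(1)$.

For large $j$ and $2t_{j-1}\le t<2t_j$, we have
\[
G_k\{\|q\|>t\}\le2\epsilon_j\le S(2t_j)\le S(t),\qquad k=0,1 .
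\]
Also, $\E_0q_2^2<\infty$ and $\E_1\|q\|^2\le C+C\sum_jj^4e^{-j}<\infty$.

Take $n_0=n_1=\lceil j/\epsilon_j\rceil$. With probability tending to one, sample $0$ meets $(d+j,d+j+1)$. At such an observation, the ratio in \eqref{wallc} is of order $j^{1/2}$. Hence Lemma \ref{wall} applies.

On $(0,d)$, the response $\ind(x\le1)$ equals $q_d$ almost everywhere. The other intervals contribute at most $C\sum_{j\ge j_0}j^4e^{-j}$ to the normal equations. The coefficient of $q_d$ therefore tends to one as $j_0\to\infty$, so $\varrho\ne0$ for large $j_0$.

(b) For $\alpha_0\ge2$, Theorem \ref{main} applies. For $\alpha_0<2$, the largest observation is of order $n^{1/\alpha_0}$ in probability, and $|\log w_1(x)|\le C(1+\log x)$. Hence \eqref{wallc} holds.

Let $r(x)$ be the residual from the weighted regression of $x$ on $(1,\log x)$. The coefficient of interest is a positive multiple of $\int_1^\xi r\,w_1(1-w_1)\,dF$. The function $r$ is strictly convex in $\log x$ and orthogonal to $1$ and $\log x$. Its sign pattern is therefore $(+,-,+)$. The integral vanishes at $\xi=1$ and $\xi=\infty$, so it has exactly one other zero. \qed

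\section{Proof of Theorem \ref{grow}}\label{appB}

We bound $R_n$ above and below by sums of statistics that each depend on one cell. Write $w=w_r$ and $e_n=\sqrt L+L^2/n$. Until Section \ref{last}, we assume $L=o(n)$.

\subsection{Cell quantities}

For a cell $J=J_j$, suppressing the index $j$, define
\[
\kappa_a=n\int_Jw^a\,dF,\quad \eps=\kappa_2^{-1/2},\quad y=\eps w,\quad \mu_a=\eps^a\kappa_a,\quad \nu=\kappa_0/\kappa_1^2,
\]
and put $Z_a=\sum_{x_i\in J}y(x_i)^a-\mu_a$ and $Z=Z_1$. Then $\kappa_1=n_r\pi_j$, $\mu_2=1$, $0<y\le\eps$ and $\eps^2\le\nu$. Also, $\sum_j\nu_j\le CL^2/n$. We claim that
\begin{equation}\label{sums}
\sum_j\nu_j\min(1,\eps_j)^{1/2}=o(L^2/n),\qquad
\sum_{\eps_j\le1}\mu_{4j},\ \sum_{\eps_j\le1}\mu_{3j}^2\ =\ 6b_n+o(L^2/n).
\end{equation}

Let $E_j$ denote conditional expectation under $G_r$ given $J_j$. Then $\kappa_a=n_r\pi_jE_jw^{a-1}$. After multiplication by $n_r\pi_j$, the quantities $\mu_4$, $\mu_3^2$, $1/\kappa_0$ and $\nu$ become
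\[
\frac{E_jw^3}{(E_jw)^2},\qquad\frac{(E_jw^2)^2}{(E_jw)^3},\qquad\frac1{E_jw^{-1}},\qquad E_jw^{-1}.
\]
View these as step functions of $x$. The cells are intervals with $\max_j\pi_j\to0$, and $\E_rw^{-1}=1/\rho_r$. Hence the last function converges to $w^{-1}$ in $L^1(G_r)$ and is uniformly integrable. It dominates the first three, each of which converges to $w$ in $G_r$-probability. Moreover, $\eps_j^2=(n_r\pi_jE_jw)^{-1}\to0$ in $G_r$-probability.

Since $(n_r\pi_j)^{-1}\le C\pi_jL^2/n$, uniform integrability proves \eqref{sums}. The same calculation gives the stated form of $b_n$ for equal spacing.

\subsection{Poisson sampling}

Replace the sample sizes by independent Poisson variables with means $n_k$. The pooled sample is then a Poisson process with intensity $nF$, and the cells are independent. From now on, $\E$ and the norms $\|\cdot\|_p$ refer to this scheme.

We return to fixed sample sizes by a standard conditioning device (compare \cite{Hol}). Divide the cells into a left and a right half, each of $G_r$-probability at least $1/4$. The $G_k$ are mutually absolutely continuous, so each half has $G_k$-probability $p\le1-c$. The ratio of the binomial$(n_k,p)$ probability of a count $h$ to its Poisson$(n_kp)$ probability is
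\[
\frac{P[\operatorname{Poisson}\{n_k(1-p)\}=n_k-h]}{P\{\operatorname{Poisson}(n_k)=n_k\}}\le C,
\]
by Stirling's formula. Thus the data in either half have a bounded density relative to their Poisson version. Every $O_p$ or $o_p$ bound on a sum over cells that we derive below applies to each half separately. It therefore also holds for the actual samples.

For $\eps\le1$ and $k\ge2$, the joint cumulant of $Z_{a_1},\dots,Z_{a_k}$ is $\mu_{a_1+\dots+a_k}$. Also, $\mu_a\le\eps^{a-2}$ for $a\ge2$. Consequently,
\begin{equation}\label{norms}
\|Z_a\|_p\le C_{a,p}\,\eps^{a-1}.
\end{equation}

We next show that, for the actual samples,
\begin{equation}\label{clt}
N_n^0=(2l)^{-1/2}\sum_{\eps_j\le1}(Z_j^2-1)\to N(0,1).
\end{equation}
Here $Z_j$ denotes the variable $Z$ of cell $j$. Under Poisson sampling, \eqref{clt} follows from Lyapunov's theorem: $\operatorname{Var}Z^2=2+\mu_4$, all moments are bounded, and by \eqref{sums} only $o(L)$ cells are omitted.

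Couple the two schemes by using initial segments of the same sequences, and condition on the Poisson sizes $n_k'$. Let $Y(x)$ be the vector with entries $\eps_jw(x)\ind(x\in J_j)$ for the cells with $\eps_j\le1$. Since $n\int YY^\top dF$ is the identity,
\[
\|\E_kY\|^2\le1/n_k,\qquad \E_k\|Y\|^2\le L/n_k .
\]
In either scheme, the vector $(Z_j)$ equals $Z^\circ+\Delta$, where $Z^\circ$ is the centred sum over the common observations. Conditionally, $Z^\circ$ is independent of $\Delta$ and has covariance at most the identity. The conditional mean of $\|\Delta\|^2$ is at most
\[
\sum_k|n_k'-n_k|\,L/n_k+\Big(\sum_k|n_k'-n_k|/\sqrt{n_k}\Big)^2=O_p(1+L/\sqrt n).
\]
The two sums of squares therefore differ by $O_p(1+L/\sqrt n)=o_p(\sqrt L)$. This proves \eqref{clt}.

For $\eps\le1$, define
\begin{align*}
P^+&=Z^2(Z_2^2-Z_2)+\tfrac23Z^3(\mu_3+Z_3-3\mu_3Z_2)+\tfrac12\mu_4Z^4,\\
P^-&=-Z^2Z_2+\tfrac23Z^3(\mu_3+Z_3)-\tfrac12\mu_4Z^4 ,
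\end{align*}
where $Z_2$ and $Z_3$ are again the power sums within the cell. Put $P^\pm=0$ for $\eps>1$. The cumulant formula gives
\[
\E P^+=\tfrac72\mu_4-\tfrac{10}3\mu_3^2+O(\eps^4),\qquad
\E P^-=-\tfrac12\mu_4+\tfrac23\mu_3^2+O(\eps^4),\qquad
\operatorname{Var}P^\pm\le C\eps^2 .
\]
In both means, the coefficients sum to $1/6$. Combining this with \eqref{sums} and \eqref{clt}, we obtain the following rule. If $A_j$ depends only on the observations in $J_j$ and, for one fixed choice of sign,
\begin{equation}\label{test}
\E|A-Z^2-P^\pm|\le C\nu\min(1,\eps)
\end{equation}
in every cell, then
\begin{equation}\label{rule}
\sum_jA_j=l+(2l)^{1/2}N_n^0+b_n+o_p(e_n).
\end{equation}

\subsection{Upper bound}

By \eqref{sep1} and \eqref{quadW}, $Q(a+b)=\frac12\{\I(a)+\I_n(b)\}+o_p(1)$ on bounded level sets of this quadratic form. Also, $|(a+b)^\top S_n|\le O_p(1)\{\I(a)+\I_n(b)\}^{1/2}$. Concavity gives
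\begin{equation}\label{tight}
\sup\D\le\sup_v\{v^\top S_n-Q(v)/4\}=O_p(1).
\end{equation}

Assume $L\log L=o(n)$. Since $w\le1$ and $\kappa_1\ge cn/L$, Bernstein's inequality shows that $|Z|\le\mu_1/2$ in all cells, with probability tending to one. We take $v=0$ in \eqref{eqrep} and choose $u_i$ so that $\sum_{x_i\in J}u_iy(x_i)=\mu_1$ in each cell. This choice satisfies all the quantile constraints.

Call a cell \emph{regular} if $\eps\le1$, $\eps|Z|\le1/4$ and $|Z_2|\le1/2$. In a regular cell, take $u_i=1-\gamma y(x_i)$ with $\gamma=Z/(1+Z_2)$, and let $A^+=2\sum_{x_i\in J}\phi(u_i)$. Then
\[
A^+=\gamma^2(1+Z_2)+\tfrac23\gamma^3(\mu_3+Z_3)+\tfrac12\gamma^4(\mu_4+Z_4)+O\{|\gamma|^5(\mu_5+Z_5)\}.
\]
By \eqref{norms}, this differs from $Z^2+P^+$ by $O(\eps^3)$ in $L^1$ on the regular event.

In any other cell, take $u_i=\mu_1/(\mu_1+Z)$. If $N$ is the number of observations in the cell, then $2\sum\phi(u_i)\le A^+:=CNZ^2/\mu_1^2$. For $\eps>1$,
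\[
\E A^+=C(\kappa_0+1)\kappa_2/\kappa_1^2\le C\nu .
\]
For $\eps\le1$, \eqref{norms} shows that the cell is irregular with probability $O(\eps^p)$ for every $p$. H\"older's inequality bounds the contribution of this event to \eqref{test} by $C\kappa_0\eps^3/\mu_1^2+C\eps^3\le C\nu\eps$.

Thus \eqref{test} holds for $A^+$. By \eqref{tight} and \eqref{rule},
\begin{equation}\label{up}
R_n\le l+(2l)^{1/2}N_n^0+b_n+o_p(e_n).
\end{equation}

\subsection{Lower bound}

For $\eps\le1$, let $\chi(z)$ be $z$ clipped to $[-1/(40\eps),1/(40\eps)]$, and put $T=\chi(Z)-\E\chi(Z)$. For $\eps>1$, put $T=0$. Set $\lambda_j=\eps_jT_j$, so that $|\lambda_j|\le1/20$, and define
\[
A^-=2\sum_{x_i\in J}\log\{1+Ty(x_i)\}-2T\mu_1 .
\]
For $\eps\le1$, \eqref{norms} gives $\|T-Z\|_p\le C_p\eps^3$. A fourth-order expansion of the logarithm then proves \eqref{test} for $A^-$ and $P^-$. For $\eps>1$, \eqref{test} holds because $A^-=0$ and $\E Z^2=1\le\nu$.

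We must also control the profiling over $v$. Write $w_i=w(x_i)$, and let $\lambda_{(i)}$ be the multiplier of the cell containing $x_i$. Put $h(t)=t/(1+t)$.

\begin{lem}\label{grad}
If $|\zeta|\le C\|q\|$, then
\[
\sum_i\zeta(x_i)h(\lambda_{(i)}w_i)=O_p\{(n\log L)^{1/2}\}+o_p(L).
\]
\end{lem}

\begin{proof}
Only cells with $\eps\le1$ contribute. We use the Mecke formula \cite{LP}. For a Poisson process $\mathcal P$ with intensity $nF$, it states that
\[
\E\sum_{x\in\mathcal P}g(x,\mathcal P)=n\int\E g(x,\mathcal P+\delta_x)\,dF(x),
\]
and the analogous identity holds for pairs of distinct points. Condition (ii)(a) gives
\[
\int_{\|q\|>L}\|q\|\,dF\le C/L,\qquad\int_{\|q\|\le L}\|q\|^2dF\le C\log L,\qquad\int_{\mathcal A}\|q\|\,dF\le CF(\mathcal A)^{1/2}
\]
for every measurable set $\mathcal A$.

Since $\eps_j\le CL/\sqrt n$, the terms with $\|q\|>L$ have total expected absolute value at most $C(L/\sqrt n)(n/L)=C\sqrt n$. We may therefore assume that $\zeta$ vanishes where $\|q\|>L$. The second moment of the contribution of one cell is then at most
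\[
C\Big(n\int_Jy|\zeta|\,dF\Big)^2+Cn\int_Jy^2\zeta^2dF\le Cn\int_J\zeta^2dF .
\]
The total variance is thus $O(n\log L)$.

For the mean, adding a point at $x$ changes $T$ to $T_x=\chi(Z+y)-\E\chi(Z)$. The increment $\chi(Z+y)-\chi(Z)$ lies in $[0,y]$, and it equals $y$ except with probability $O(\eps)$. Hence $\E T_x=y\{1+O(\eps)\}$ and $\E T_x^2=1+O(\eps)$. The leading terms now cancel:
\[
\E h(yT_x)=y\,\E T_x-y^2\,\E T_x^2+O(y^3)=O(\eps y^2).
\]

Let $g=\eps y^2$ on the contributing cells and $g=0$ elsewhere. Then $g\le1$. Markov's inequality gives $nF(g>t)\le t^{-3/2}\sum_{\eps_j\le1}\eps_j^{5/2}$. The absolute values of the cell means therefore sum to at most
\[
Cn\int g\|q\|\,dF\le C\sqrt n\int_0^1\{nF(g>t)\}^{1/2}dt\le C\sqrt n\Big(\sum_{\eps_j\le1}\eps_j^{5/2}\Big)^{1/2}.
\]
This is $o(L)$ by \eqref{sums}.
\end{proof}

Put $\bar\lambda=\sum_j\pi_j\lambda_j$ and $\lambda_j'=\lambda_j-\bar\lambda$, so that $|\lambda_j'|\le1/10$. Under Poisson sampling, $\bar\lambda$ has mean zero and variance $O(1/n)$. Hence $\bar\lambda=O_p(n^{-1/2})$.

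For any feasible $(v,u)$, the sums $\sum_{x_i\in J_j}u_iw(x_i;v)$ are proportional to $\pi_j$. Since $\sum_j\pi_j\lambda_j'=0$, \eqref{fen} gives
\[
\sum_i\phi(u_i)\ge\sum_i\log\{1+\lambda_{(i)}'w(x_i;v)\}.
\]
Let $\Delta_i=w(x_i;v)-w_i$. For every $v$,
\begin{equation}\label{kl}
\Delta_i^2\le Q_i(v),\qquad |\Delta_i-w_iv^\top f_r(x_i)/\sqrt n|\le Q_i(v).
\end{equation}
The first bound follows from Pinsker's inequality. For the second, put $t_k=v^\top f_k(x_i)/\sqrt n-Q_i$. The expression inside the absolute value is $w_i(e^{t_r}-1-t_r)-w_iQ_i$. Both of its terms lie in $[0,Q_i]$, because $\sum_kw_k(x_i)(e^{t_k}-1-t_k)=Q_i$.

Expanding in $\Delta_i$ and using \eqref{kl}, we obtain
\[
\sum_i\phi(u_i)\ge\sum_i\log(1+\lambda_{(i)}'w_i)+g_n^\top v-\tfrac14Q(v),\qquad
g_n=n^{-1/2}\sum_ih(\lambda_{(i)}'w_i)f_r(x_i).
\]
Replacing $\lambda'$ by $\lambda$ changes $g_n$ by at most $Cn^{-1/2}|\bar\lambda|\sum_i\|q(x_i)\|=O_p(1)$. Lemma \ref{grad} therefore gives $\|g_n\|^2=o_p(e_n)$. In particular, $\|g_n\|=o_p(\sqrt n)$.

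With probability tending to one, $Q(v)\ge c\min(\|v\|^2,\sqrt n\|v\|)$ for all $v$. For $\|v\|\le\sqrt n$, this follows from the law of large numbers applied to the observations with $\|q\|$ below a large constant. For larger $v$, it follows by convexity. Hence
\[
\inf_v\{Q(v)/2+g_n^\top v\}\ge-C\|g_n\|^2 .
\]
Using $\sup\D\ge0$, \eqref{eqrep} and \eqref{tight}, we conclude that
\[
R_n\ge2\sum_i\log(1+\lambda_{(i)}'w_i)+o_p(e_n).
\]

Finally, expand in $\bar\lambda$ and use $\sum_j\lambda_j\kappa_{1j}=n_r\bar\lambda$:
\[
\sum_i\log(1+\lambda_{(i)}'w_i)\ge\tfrac12\sum_jA_j^-+\bar\lambda\Big\{n_r-\sum_iw_i+\sum_iw_ih(\lambda_{(i)}w_i)\Big\}-Cn\bar\lambda^2 .
\]
Here $n_r-\sum_iw_i=O_p(\sqrt n)$. By Lemma \ref{grad} with $\zeta=w$, the last two terms are $o_p(\sqrt L)$. Applying \eqref{rule} yields
\begin{equation}\label{low}
R_n\ge l+(2l)^{1/2}N_n^0+b_n+o_p(e_n).
\end{equation}

\subsection{Completion of the proof}\label{last}

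Part (a) follows from \eqref{up} and \eqref{low}, after absorbing a term $o_p(1)$ into $N_n^0$. If $l=o(n^{2/3})$, then $b_n=o(\sqrt l)$. Both $(R_n-l)/\sqrt{2l}$ and $(\chi_l^2-l)/\sqrt{2l}$ then converge to $N(0,1)$. This proves sufficiency in (b).

Otherwise, pass to a subsequence with $l\ge cn^{2/3}$ along which either $l=o(n)$ or $l\ge cn$. In the first case, $b_n/\sqrt l$ is bounded away from zero. By \eqref{low}, $\liminf P(R_n>l)>1/2$, whereas $P(\chi_l^2>l)\to1/2$.

In the second case, at least $L/2$ cells have $nF(J_j)\le2n/L\le C$. One of the two halves contains at least $L/4$ of them. Under Poisson sampling, one of these cells is empty with probability tending to one. The density bound for that half gives the same conclusion for the actual samples. An empty cell makes the constraints infeasible, so $P(R_n=\infty)\to1$. \qed

\end{document}
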